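\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem*{main}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\SL}{\mathrm{SL}_3(\R)}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\So}{S^{\circ}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}

\title[Convex projective surfaces of finite volume]
{A short proof of the finite volume criterion\\ for convex projective surfaces}
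\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marquis proved that a properly convex projective surface other than a cylinder
has finite Busemann volume exactly when it is of finite type and all its ends
have parabolic holonomy. We give a short elementary proof, which includes
surfaces with boundary and assumes no regularity of the convex set.

\medskip\noindent\textsc{R\'esum\'e.}
Marquis a montr\'e qu'une surface projective proprement convexe autre qu'un
cylindre a un volume de Busemann fini exactement lorsqu'elle est de type fini et
que tous ses bouts ont une holonomie parabolique. On en propose une preuve courte
et \'el\'ementaire, valable pour les surfaces \`a bord et sans hypoth\`ese de
r\'egularit\'e sur le convexe.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Examples of convex projective surfaces}

A subset of the real projective plane $\PP$ is \emph{properly convex} if it is
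convex and bounded in some affine chart. A properly convex open set $\Om$ has a
natural distance, due to Hilbert, and a natural measure, due to Busemann. Both
descend to the quotient of $\Om$ by a torsion-free discrete subgroup of $\SL$
preserving $\Om$. We are concerned with deciding when such a surface has finite
volume.

If $\Om$ is a triangle, a lattice of positive diagonal matrices gives a torus. If
$\Om$ is the inside of an ellipse, the quotients are the complete hyperbolic
surfaces, and it is classical that those of finite volume consist of a compact
piece and finitely many cusps. There are many other examples. Goldman
\cite{Gol90} parametrized the convex structures on closed surfaces, and Marquis
\cite{Mar10} the finite volume ones on punctured surfaces. For a general quotient,
however, $\partial\Om$ may have corners and segments, and the usual arguments of
negative curvature are not available.

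\subsection{Description of the main result}

An element of $\SL$ is \emph{parabolic} if it is unipotent with a single Jordan
block. We give a new proof of the main theorem of \cite{Mar12}. The definitions,
including that of finite volume in the presence of a boundary, are in
\S\ref{defs}.

\begin{main}[Marquis; Theorem \ref{criterion}]
Let $S$ be a properly convex projective surface, with or without boundary, other
than a cylinder. The following are equivalent:
\begin{itemize}
\item $S$ has finite volume;
\item $S$ is of finite type, and each loop going around an end has parabolic
holonomy.
\end{itemize}
\end{main}

The proof in \cite{Mar12} uses Benz\'ecri's compactness theorem, Lee's convex
fundamental domains and their behaviour at infinity, a lower bound for the area of
ideal triangles, and geodesic pairs of pants. It also needs the dynamics of each
type of automorphism of $\Om$, and a volume estimate for each type of end.
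Casella, Tate and Tillmann \cite[\S5.1]{CTT18} adapt Marquis's argument to framed
structures on surfaces already assumed to be of finite type.

Cooper, Long and Tillmann \cite{CLT15} describe finite volume manifolds of any
dimension by means of a thick--thin decomposition, when $\Om$ is strictly convex.
This hypothesis is absent from the theorem above; in \cite{Mar12} strict convexity
is derived from it. Their decomposition rests on a Margulis lemma, proved
independently in \cite{CM13} after work of Choi \cite{Cho96} on surfaces, which in
turn rests on the theorems of Benz\'ecri and Zassenhaus.

We also separate a thick part from a thin part, but we use none of the results
just listed. We quote only the first properties of the Hilbert distance and
textbook facts on surfaces and free groups (Facts \ref{hilbert}, \ref{surfaces}
and \ref{free}). The proof has four steps.
\begin{enumerate}
\item Small discs have a definite volume. So if the volume is finite, there are
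short essential loops everywhere far out in $S$.
\item Large discs have volume $O(e^{2r})$, which leaves no room for a free group
generated by two short loops. So the thin part contributes only cyclic groups, and
$\pi_1(S)$ is finitely generated.
\item Short loops in an end force the eigenvalues of its holonomy $\g$ to have
modulus $1$. So $\g$ is parabolic.
\item Conversely, if $\g$ is parabolic, the loop around the end cuts the cylinder
$\Om/\cyc\g$ into two halves. One of them has finite volume. We need not know
which, because the image of each in $S$ contains the end.
\end{enumerate}

Several ingredients are known, although we prove all of them. Explicit bounds for
the volume of Hilbert discs are due to Colbois and Vernicos \cite{CV06}. The count
in step 2 is the standard comparison of displacement with entropy; see
\cite[Introduction]{BCGS17}, \cite[Proposition 5.2]{CS10} and \cite{BM19}.
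Lemma \ref{eigen} is a weak form of the formula for translation lengths (see
\cite{CLT15}), obtained from the order defined by a cone as in \cite{Bir57}.
Corollary \ref{boundary}, and the use of an inscribed conic to bound the volume of
a cusp, come from \cite{Mar12}. The exclusion of Jordan blocks of size two in
Proposition \ref{parabolic} is part of the classification of automorphisms in
\cite{Cho94,Mar12}. The contribution of this note is to show that these elementary
tools suffice, when combined with the covering argument of step 4 and with discs
of shrinking radii to deal with the boundary.

\medskip
Section \ref{sec:hilbert} estimates the volume of discs. Section
\ref{sec:dynamics} studies a single automorphism. Section \ref{sec:surfaces}
carries out the four steps and ends with the theorem.

\section{Hilbert geometry}\label{sec:hilbert}

\subsection{The distance and the measure}

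Let $\Om\subset\PP$ be a nonempty properly convex open set. We view it as a
bounded convex subset of an affine plane of $\R^3$ not containing $0$, with
Euclidean norm $|\cdot|$ and Lebesgue measure $\Vol$. The cone $C=\R_{>0}\,\Om$ is
open and convex, and $\overline C$ contains no line.

Given $x\in\Om$ and a vector $v\neq0$ tangent to the plane, let $p$ and $q$ be the
points where the rays from $x$ with directions $-v$ and $v$ meet $\partial\Om$.
For $y\in[x,q)$ put
\[
d(x,y)=\log\frac{|p-y|\,|q-x|}{|p-x|\,|q-y|},
\qquad
\|v\|_x=\frac{|v|}{|p-x|}+\frac{|v|}{|q-x|}.
\]
Let $B_x=\{v:\|v\|_x<1\}$ and $\rho(x)=1/\Vol(B_x)$. The \emph{Busemann measure}
is $\mu=\rho\cdot\Vol$, and the word ``volume'' always refers to it. We write
$D(x,r)=\{y\in\Om:d(x,y)\le r\}$.

\begin{fact}[see \cite{Ver05}]\label{hilbert}
Each $\|\cdot\|_x$ is a norm, and $d$ is a distance which induces the usual
topology. Segments are geodesics and the discs $D(x,r)$ are compact. Both $d$ and
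$\mu$ are projective invariants of $\Om$: the formulas give the same result in any
affine chart containing $\Om$, with the usual conventions if $p$ or $q$ is at
infinity.
\end{fact}

\subsection{A comparison between two points}

\begin{lemm}\label{compare}
Let $x,y\in\Om$ with $d(x,y)\le r$. Then
\[
\mathrm{(a)}\ \ |x-y|\le r\diam\Om,\qquad
\mathrm{(b)}\ \ y-e^{-r}x\in\overline C,\qquad
\mathrm{(c)}\ \ \rho(y)\le e^{2r}\rho(x),
\]
where $\diam\Om$ is the Euclidean diameter.
\end{lemm}

\begin{proof}
We may assume $x\ne y$. Since $|p-y|\ge|p-x|$, we have $|q-y|\ge e^{-r}|q-x|$.
Hence there is a point $z\in[x,q]\subset\overline\Om$ such that
\[
y=e^{-r}x+(1-e^{-r})z .
\]
This gives (a) and (b). The homothety with centre $z$ and ratio $e^{-r}$ sends $x$
to $y$ and $\Om$ into itself. Thus $e^{-r}(\Om-x)\subset\Om-y$, so
$e^{-r}B_x\subset B_y$, which gives (c).
\end{proof}

\subsection{The volume of discs}

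\begin{lemm}\label{discs}
For all $x\in\Om$ and $r>0$,
\[
e^{-2r}(1-e^{-r})^2\ \le\ \mu(D(x,r))\ \le\ e^{2r}\rho(x)\Vol(\Om).
\]
\end{lemm}

\begin{proof}
By Lemma \ref{compare}(c), $e^{-2r}\rho(x)\le\rho\le e^{2r}\rho(x)$ on $D(x,r)$.
The upper bound follows. For the lower bound it is enough to show that $D(x,r)$
contains $x+(1-e^{-r})B_x$, whose Lebesgue measure is $(1-e^{-r})^2/\rho(x)$.
Suppose $0<\|v\|_x<1-e^{-r}$, and put $a=|v|/|p-x|$ and $b=|v|/|q-x|$. Since
$b<1$, the point $x+v$ is in $\Om$, and
\[
e^{d(x,x+v)}=\frac{1+a}{1-b}\le\frac1{1-a-b}<e^r. \qedhere
\]
\end{proof}

\begin{coro}\label{boundary}
If $V$ is an open neighbourhood of a point $s\in\partial\Om$, then
$\mu(V\cap\Om)=\infty$.
\end{coro}

\begin{proof}
Since discs are compact, there are points $x_n\in\Om$ tending to $s$ with mutual
distances greater than $2$. Fix a small $r\in(0,1)$. The discs $D(x_n,r)$ are
disjoint, they lie in $V$ for large $n$ by Lemma \ref{compare}(a), and their
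volumes are bounded below by Lemma \ref{discs}.
\end{proof}

\section{Dynamics}\label{sec:dynamics}

Let $\Aut^+(\Om)$ be the group of elements of $\SL$ that preserve $\Om$ and its
orientation. Such an element $g$ preserves $C$. Otherwise $-g$ would preserve $C$
and have negative determinant, so it would reverse the orientation of $\Om$. We
write $g(u)$ for the linear action on $\R^3$ and $gx$ for the projective action on
$\Om$.

\subsection{Small displacements characterize parabolic elements}

Let $\lambda(g)\ge1$ be the ratio of the largest to the smallest modulus of a
complex eigenvalue of $g$.

\begin{lemm}\label{eigen}
For $g\in\Aut^+(\Om)$ and $x\in\Om$ we have $\lambda(g)\le e^{2d(x,gx)}$.
\end{lemm}

\begin{proof}
Write $u\preceq u'$ when $u'-u\in\overline C$. This order is preserved by $g$. The
set $\{u:-x\preceq u\preceq x\}$ is a compact convex symmetric neighbourhood of
$0$, hence the unit ball of a norm on $\R^3$.

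Let $y=gx$ and $r=d(x,y)$, so that $g(x)=\tau y$ with $\tau>0$. Lemma
\ref{compare}(b) gives $e^{-r}x\preceq y\preceq e^rx$. Therefore
\[
g(x)\preceq\tau e^r x
\qquad\text{and}\qquad
g^{-1}(x)\preceq\tau^{-1}e^r x .
\]
The operator norms of $g$ and $g^{-1}$ are thus at most $\tau e^r$ and
$\tau^{-1}e^r$. Their product bounds $\lambda(g)$.
\end{proof}

\begin{prop}\label{parabolic}
Let $\g\in\Aut^+(\Om)$ generate an infinite discrete group. If
\[
\inf\{d(x,\g^nx): x\in\Om,\ n\in\Z\setminus\{0\}\}=0,
\]
then $\g$ is parabolic.
\end{prop}

\begin{proof}
For $n\neq0$ we have $\lambda(\g)\le\lambda(\g)^{|n|}=\lambda(\g^n)$. By Lemma
\ref{eigen}, $\lambda(\g)=1$, so all eigenvalues of $\g$ have modulus $1$. The
group $\cyc\g$ is unbounded, so $\g$ is not diagonalizable over $\mathbb C$. It
therefore has a multiple eigenvalue, and its three eigenvalues are real, hence
equal to $\pm1$.

Suppose $\g$ is not parabolic. As $\det\g=1$, its Jordan blocks then have sizes
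$2$ and $1$, so $\g^2=1+N$ with $N\ne0$ and $N^2=0$. For $u\in C$ and every
$k\in\Z$, the vector $\g^{2k}(u)=u+kN(u)$ is in $C$. Since $C$ is convex and
contains no line, $N(u)=0$. Since $C$ is open, $N=0$, a contradiction.
\end{proof}

\subsection{The quotient by a parabolic element}

\begin{prop}\label{cusp}
If $\g\in\Aut^+(\Om)$ is parabolic, then $\Om/\cyc\g$ contains a closed
non-compact subset $H$ with compact frontier and finite volume.
\end{prop}

\begin{proof}
In suitable linear coordinates,
\[
\g^k(s,t,w)=(s+kw,\ t+2ks+k^2w,\ w).
\]
If $u=(s,t,w)\in C$, then $(0,w,0)=\lim k^{-2}\g^k(u)$ is in $\overline C$. As
$\overline C$ contains no line, $w$ does not take both signs on $C$, and as $C$ is
open, $w$ does not vanish on $C$. So $\Om$ is a convex subset of the chart
$\{w=1\}$, in which we now work.

Here $\g$ acts by $(s,t)\mapsto(s+1,t+2s+1)$ and preserves the function $h=t-s^2$.
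Translations in $t$ commute with $\g$, so we may assume that $h=-1$ at some point
of $\Om$. The segments joining consecutive points of its orbit form the graph of a
convex function of $s\in\R$, and on this graph $h\le-3/4$. The convex hull of the
orbit contains everything above the graph. Hence $\Om\supset\{h>0\}$.

Let $x=(s,t)$ be a point with $h=h(x)>0$. For $\tau\in\R$,
\[
h\bigl(x+\tau(0,1)\bigr)=h+\tau,\qquad h\bigl(x+\tau(1,2s)\bigr)=h-\tau^2 .
\]
Thus $\|(0,1)\|_x\le1/h$ and $\|(1,2s)\|_x\le2/\sqrt h$. So $B_x$ contains the
open parallelogram with vertices $\pm(0,h)$ and $\pm\frac12\sqrt h\,(1,2s)$, whose
Lebesgue measure is $h^{3/2}$. The set $H=\{h\ge1\}/\cyc\g$ is closed and
non-compact, its frontier is the circle $\{h=1\}/\cyc\g$, and its volume is at
most
\[
\int_0^1\!\!\int_1^\infty h^{-3/2}\,dh\,ds=2. \qedhere
\]
\end{proof}

\section{Convex projective surfaces of finite volume}\label{sec:surfaces}

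\subsection{Properly convex structures}\label{defs}

As in \cite{Mar12}, surfaces are connected and orientable, and may have a
boundary. We write $\So=S\setminus\partial S$. We call $S$ a \emph{cylinder} if
$\So$ is homeomorphic to $\mathbb S^1\times\R$.

\begin{defi}
A \emph{properly convex projective surface} is a surface $S$ with a real
projective structure with geodesic boundary, whose developing map identifies the
universal cover $\widetilde S$ with a properly convex subset of $\PP$.
\end{defi}

From now on $S$ is such a surface, $\pi:\widetilde S\to S$ is the covering map,
and $\Om=\pi^{-1}(\So)$ is the interior of $\widetilde S$. Thus
$\Om\subset\widetilde S\subset\overline\Om$. The holonomy identifies $\pi_1(S)$
with a discrete subgroup $\G$ of $\Aut^+(\Om)$. The surface $\So=\Om/\G$ inherits
a distance $d$, whose closed discs are compact, and a measure $\mu$.

By Corollary \ref{boundary}, $\mu(\So)$ is infinite as soon as $\partial S$ is
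nonempty. This explains the following definition, taken from \cite{Mar12}. When
there is no boundary, it just says $\mu(S)<\infty$.

\begin{defi}
The surface $S$ has \emph{finite volume} if $\mu(F)<\infty$ for each closed subset
$F$ of $S$ contained in $\So$.
\end{defi}

\subsection{Some topology}

\begin{defi}
A \emph{half-cylinder} is a subsurface $A\subset\So$ which is closed in $\So$ and
homeomorphic to $\mathbb S^1\times[0,\infty)$. Its \emph{holonomy} is that of the
circle $\partial A$, defined up to conjugation and inversion. If $A$ is also
closed in $S$, we say that the loop $\partial A$ \emph{goes around an end} of $S$.

A surface is of \emph{finite type} if it is homeomorphic to a compact surface with
finitely many interior points removed. Equivalently, it is obtained from a compact
surface by gluing copies of $\mathbb S^1\times[0,\infty)$ to some of its boundary
circles.
\end{defi}

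If $A$ is a half-cylinder and $\widetilde A$ is a component of $\pi^{-1}(A)$, the
stabilizer of $\widetilde A$ in $\G$ is generated by a representative $\g$ of the
holonomy of $A$, and $\pi$ identifies $\widetilde A/\cyc\g$ with $A$.

\begin{fact}[see {\cite[Chapter I]{AS60}}, \cite{Ric63}]\label{surfaces}
Every surface has a locally finite triangulation. The fundamental group of a
non-compact surface without boundary is free. If this group is finitely generated,
the surface is of finite type. If it is infinite cyclic, the surface is a
cylinder.
\end{fact}

\begin{fact}[see {\cite[Chapter I]{LS77}}]\label{free}
In a free group, two elements that do not commute are a basis of the subgroup they
generate, and the centralizer of a non-trivial element is cyclic.
\end{fact}

\subsection{The thick part is relatively compact}

For $x\in\Om$ put
\[
\ell(x)=\inf\{d(x,\g x):\g\in\G\setminus\{1\}\}\in(0,\infty].
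\]
This function descends to $\So$. The \emph{$\eps$-thick part} is
$T_\eps=\{x\in\So:\ell(x)\ge\eps\}$. If $2r<\ell(x)$, the discs $D(\g x,r)$ for
$\g\in\G$ are pairwise disjoint. The closed disc of radius $r$ around $\pi(x)$
then has the same volume as $D(x,r)$.

\begin{prop}\label{thick}
If $S$ has finite volume, then $T_\eps$ is relatively compact in $S$ for every
$\eps>0$.
\end{prop}

\begin{proof}
Otherwise $T_\eps$ contains a sequence $(x_n)_{n\ge1}$ with no accumulation point
in $S$. Passing to a subsequence, we may assume that the mutual distances of its
points exceed $\eps$. Let $D_n\subset\So$ be the closed disc with centre $x_n$ and
radius $r_n=\eps/(3\sqrt n)$, and let $F$ be the union of these disjoint compact
discs. By Lemma \ref{discs},
\[
\mu(F)\ \ge\ \sum_n e^{-2r_n}(1-e^{-r_n})^2=\infty,
\]
since the general term is equivalent to $\eps^2/(9n)$.

So $F$ is not closed in $S$. Hence, along a subsequence, some points $y_n\in D_n$
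converge to a point $y\in S$. Choose lifts $\tilde y_n\to\tilde y$ in
$\widetilde S$, and then lifts $\tilde x_n$ with
$d(\tilde x_n,\tilde y_n)\le r_n$. As $r_n\to0$, Lemma \ref{compare}(a) gives
$\tilde x_n\to\tilde y$. Thus $y$ is an accumulation point of $(x_n)$, a
contradiction.
\end{proof}

\subsection{The fundamental group is finitely generated}

\begin{lemm}\label{commute}
Suppose $\G$ is free, and let $x\in\Om$. Any two elements of $\G$ that move $x$ by
at most $1/2$ commute.
\end{lemm}

\begin{proof}
If they do not, the reduced words of length $n$ in these two elements give at
least $3^n$ distinct elements of $\G$ (Fact \ref{free}), each moving $x$ by at
most $n/2$. Fix $r>0$ with $2r<\ell(x)$. Then $D(x,n/2+r)$ contains $3^n$ disjoint
translates of $D(x,r)$, and Lemma \ref{discs} gives
\[
3^n\mu(D(x,r))\le e^{n+2r}\rho(x)\Vol(\Om).
\]
This fails for large $n$, because $e<3$.
\end{proof}

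\begin{lemm}\label{thin}
Suppose $\G$ is free. If $U\subset\So$ is a connected open set on which
$\ell<1/2$, then the image of $\pi_1(U)$ in $\pi_1(S)$ is cyclic, possibly
trivial.
\end{lemm}

\begin{proof}
This image is the stabilizer of a component $\widetilde U$ of $\pi^{-1}(U)$. For
$x\in\widetilde U$, choose $\g\neq1$ with $d(x,\g x)<1/2$, and let $Z(x)$ be the
centralizer of $\g$ in $\G$. Two choices of $\g$ commute by Lemma \ref{commute}.
Their centralizers, being abelian, are then equal. So $Z(x)$ is well defined. The
same $\g$ serves for all points near $x$, so $Z(x)$ is locally constant, hence
equal to a fixed cyclic group $\cyc\delta$ on $\widetilde U$.

Let $g$ stabilize $\widetilde U$. From $Z(gx)=gZ(x)g^{-1}$ we get
$g\delta g^{-1}=\delta^{\pm1}$. This is a non-trivial relation between $g$ and
$\delta$, so they commute by Fact \ref{free}. Then $g$ commutes with
$\g\in\cyc\delta$, that is, $g\in Z(x)=\cyc\delta$.
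\end{proof}

\begin{prop}\label{fg}
If $S$ has finite volume, then $\pi_1(S)$ is finitely generated.
\end{prop}

\begin{proof}
We may assume that $\So$ is not compact. Then $\G$ is free, and it suffices to
show that its abelianization $H_1(S)$ is finitely generated.

Let $T$ be the closure of $T_{1/2}$ in $S$, which is compact by Proposition
\ref{thick}. Triangulate $S$. Let $K$ be the union of the finitely many closed
triangles that meet $T$, and $W$ the union of the other closed triangles. The
complex $W$ has finitely many components, since either $W=S$ or each component
contains a vertex of $K$. Each of them lies in a component $U$ of $S\setminus T$.
The surface $U$ has a connected interior $U\cap\So$ with the same fundamental
group, and Lemma \ref{thin} applies to this interior. So the image of $H_1(W)$ in
$H_1(S)$ is finitely generated. As $K$ and $K\cap W$ are finite complexes, the
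Mayer--Vietoris sequence
\[
H_1(K)\oplus H_1(W)\longrightarrow H_1(S)\longrightarrow H_0(K\cap W)
\]
shows that $H_1(S)$ is finitely generated.
\end{proof}

\subsection{Holonomy and volume of half-cylinders}

\begin{prop}\label{necessary}
Suppose $S$ has finite volume. A half-cylinder $A$ which is not relatively compact
in $S$ has parabolic holonomy.
\end{prop}

\begin{proof}
Take $x_n\in A$ with no accumulation point in $S$. Then
$d(x_n,\partial A)\to\infty$, and $\ell(x_n)\to0$ by Proposition \ref{thick}. Lift
the $x_n$ to points $\tilde x_n$ of a single component $\widetilde A$ of
$\pi^{-1}(A)$, with stabilizer $\cyc\g$. Choose $\g_n\in\G\setminus\{1\}$ with
$d(\tilde x_n,\g_n\tilde x_n)\to0$. For large $n$ the segment
$[\tilde x_n,\g_n\tilde x_n]$ misses $\pi^{-1}(\partial A)$, so it stays in
$\widetilde A$. Hence $\g_n$ is a power of $\g$. In particular $\g\ne1$, so $\g$
has infinite order in the free group $\G$, and Proposition \ref{parabolic}
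applies.
\end{proof}

\begin{prop}\label{sufficient}
Suppose $S$ is not a cylinder. A half-cylinder $A$ with parabolic holonomy
satisfies $\mu(A)<\infty$ and is closed in $S$.
\end{prop}

\begin{proof}
Let $\widetilde A$ be a component of $\pi^{-1}(A)$, with stabilizer $\cyc\g$. By
Fact \ref{surfaces}, $M=\Om/\cyc\g$ is homeomorphic to $\mathbb S^1\times\R$.
Since $\So$ is not, the covering $f:M\to\So$ has at least two sheets. The set
$A'=\widetilde A/\cyc\g$ is a component of $f^{-1}(A)$ which $f$ maps
homeomorphically onto $A$, and its frontier is a circle. Each point of $A$ thus
has one preimage in $A'$ and at least one in $M\setminus A'$. As $f$ locally
preserves volume,
\[
\mu(A)\le\min\bigl(\mu(A'),\ \mu(M\setminus A')\bigr).
\]

Let $H\subset M$ be given by Proposition \ref{cusp}. Choose an annulus
$K=\mathbb S^1\times[-R,R]$ containing the frontiers of $H$ and $A'$, and let
$U_1,U_2$ be the two components of $M\setminus K$. The closed set $H$ is not
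compact, so it meets one of them, say $U_1$, and therefore contains it. Hence
$K\cup U_1$ has finite volume. The connected set $U_2$ lies either in $A'$ or in
$M\setminus A'$, and the other of these two sets lies in $K\cup U_1$. This proves
$\mu(A)<\infty$.

If $A$ is not closed in $S$, its closure contains a point $\pi(s)\in\partial S$,
where $s\in\partial\Om$. Take an open Euclidean disc $V$ centred at $s$, so small
that $\pi$ maps $V\cap\widetilde S$ injectively into $S\setminus\partial A$. The
connected set $\pi(V\cap\Om)$ meets $A$ and misses $\partial A$, so it lies in
$A$. It has infinite volume by Corollary \ref{boundary}, a contradiction.
\end{proof}

\subsection{The finite volume criterion}

\begin{theo}\label{criterion}
A properly convex projective surface $S$ other than a cylinder has finite volume
if and only if it is of finite type and each loop going around an end has
parabolic holonomy.
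\end{theo}

\begin{proof}
Suppose the two conditions hold. Then $S$ is the union of a compact set $K$ and of
finitely many half-cylinders with parabolic holonomy. These have finite volume by
Proposition \ref{sufficient}. If $F\subset\So$ is closed in $S$, then $F\cap K$ is
a compact subset of $\So$. Hence $\mu(F)<\infty$.

Conversely, suppose $S$ has finite volume. A half-cylinder which is closed in $S$
is not relatively compact in $S$. So each loop going around an end has parabolic
holonomy, by Proposition \ref{necessary}.

By Proposition \ref{fg} and Fact \ref{surfaces}, $\So$ is obtained by gluing
disjoint half-cylinders $A_1,\dots,A_m$ to a compact surface $K$. This ends the
proof if $\partial S=\varnothing$. In general, number them so that $A_1,\dots,A_k$
are those which are not relatively compact in $S$. By Propositions \ref{necessary}
and \ref{sufficient}, these are closed in $S$. Since $\So$ is dense in $S$, it
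follows that
\[
S\setminus\bigcup_{i\le k}(A_i\setminus\partial A_i)
\ =\ K\cup\bigcup_{i>k}\overline{A_i},
\]
where closures are taken in $S$. The left side is a surface with boundary
$\partial S\sqcup\partial A_1\sqcup\dots\sqcup\partial A_k$, and the right side is
compact. So $S$ is of finite type.
\end{proof}

\begin{rem}
Cylinders have to be excluded. The quotient of the hyperbolic plane by a parabolic
element has infinite volume, although both of its ends have parabolic holonomy.
Propositions \ref{fg} and \ref{necessary} hold for cylinders too.
\end{rem}

\begin{rem}
In \cite{Mar12}, finite type is expressed as finite generation of $\pi_1(S)$. This
agrees with our definition when all components of $\partial S$ are circles, in
particular when there is no boundary. We made no assumption on $\partial S$: its
compactness is part of the conclusion. If non-compact boundary components are
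allowed, the criterion needs our definition. Indeed, removing a boundary point
from a compact pair of pants does not change $\pi_1$ and creates no loop around an
end, but by Theorem \ref{criterion} it makes the volume infinite.
\end{rem}

\begin{thebibliography}{BCGS17}

\bibitem[AS60]{AS60}
L.~Ahlfors and L.~Sario.
\emph{Riemann surfaces}. Princeton University Press, 1960.

\bibitem[BCGS17]{BCGS17}
G.~Besson, G.~Courtois, S.~Gallot and A.~Sambusetti.
Curvature-free Margulis lemma for Gromov-hyperbolic spaces. arXiv:1712.08386.

\bibitem[Bir57]{Bir57}
G.~Birkhoff. Extensions of Jentzsch's theorem.
\emph{Trans. Amer. Math. Soc.}, 85:219--227, 1957.

\bibitem[BM19]{BM19}
F.~Balacheff and L.~Merlin.
A curvature-free $\mathrm{Log}(2k-1)$ theorem. arXiv:1909.06124.

\bibitem[Cho94]{Cho94}
S.~Choi. Convex decompositions of real projective surfaces. II: Admissible
decompositions. \emph{J. Differential Geom.}, 40:239--283, 1994.

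\bibitem[Cho96]{Cho96}
S.~Choi. The Margulis lemma and the thick and thin decomposition for convex real
projective surfaces. \emph{Adv. Math.}, 122:150--191, 1996.

\bibitem[CLT15]{CLT15}
D.~Cooper, D.~Long and S.~Tillmann. On convex projective manifolds and cusps.
\emph{Adv. Math.}, 277:181--251, 2015.

\bibitem[CM13]{CM13}
M.~Crampon and L.~Marquis. Un lemme de Kazhdan--Margulis--Zassenhaus pour les
g\'eom\'etries de Hilbert. \emph{Ann. Math. Blaise Pascal}, 20:363--376, 2013.

\bibitem[CS10]{CS10}
M.~Culler and P.~Shalen. Margulis numbers for Haken manifolds. arXiv:1006.3467.

\bibitem[CTT18]{CTT18}
A.~Casella, D.~Tate and S.~Tillmann. Moduli spaces of real projective structures
on surfaces: notes on a paper by V.~V.~Fock and A.~B.~Goncharov.
arXiv:1801.03913.

\bibitem[CV06]{CV06}
B.~Colbois and C.~Vernicos. Bas du spectre et delta-hyperbolicit\'e en
g\'eom\'etrie de Hilbert plane. \emph{Bull. Soc. Math. France}, 134:357--381,
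2006.

\bibitem[Gol90]{Gol90}
W.~Goldman. Convex real projective structures on compact surfaces.
\emph{J. Differential Geom.}, 31:791--845, 1990.

\bibitem[LS77]{LS77}
R.~Lyndon and P.~Schupp. \emph{Combinatorial group theory}. Springer, 1977.

\bibitem[Mar10]{Mar10}
L.~Marquis. Espace des modules marqu\'es des surfaces projectives convexes de
volume fini. \emph{Geom. Topol.}, 14:2103--2149, 2010.

\bibitem[Mar12]{Mar12}
L.~Marquis. Surface projective convexe de volume fini.
\emph{Ann. Inst. Fourier}, 62:325--392, 2012. arXiv:0902.3143.

\bibitem[Ric63]{Ric63}
I.~Richards. On the classification of noncompact surfaces.
\emph{Trans. Amer. Math. Soc.}, 106:259--269, 1963.

\bibitem[Ver05]{Ver05}
C.~Vernicos. Introduction aux g\'eom\'etries de Hilbert.
\emph{S\'emin. Th\'eor. Spectr. G\'eom.}, 23:145--168, 2005.

\end{thebibliography}

\end{document}
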